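\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathtt{f}}
\newcommand{\End}{\mathtt{End}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Span}{\mathrm{span}}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Teo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\title[Regularity of distances by penalization]
{Lipschitz regularity of sub-Finsler distances by penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C60, 22E25, 26A16}
\keywords{Sub-Finsler geometry, Carnot groups, Lipschitz regularity,
abnormal geodesic, exact penalty}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Le Donne and Nicolussi Golo: the
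sub-Finsler distance from a point is Euclidean Lipschitz near every point
that is reached only by regular geodesics. We minimize the norm of a control
plus a large multiple of the amount by which it misses a target. If the
Lipschitz bound fails, the minimizers accumulate at a singular geodesic.
The norm is arbitrary, and the proof uses no open mapping theorem, no
nonsmooth calculus and no bracket-generating condition. We also recover the
explicit Lipschitz constant and the two criteria for the regularity of
spheres in homogeneous groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Spheres in a Carnot group can have cusps, and such cusps are related to the
speed at which a nilpotent group approaches its asymptotic cone, see
\cite{BL}. Le Donne and Nicolussi Golo showed in \cite{LN} that a cusp can
occur only at the end of a singular geodesic. The purpose of this paper is to
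give a simpler proof of their result.

Let $G$ be a graded group with identity element $0$ and a homogeneous
distance $d$. We write $d_0:=d(0,\cdot)$ and $\Sph_d:=\{d_0=1\}$.
A \emph{geodesic} is a length-minimizing curve. It is \emph{regular} if the
End-point map is a submersion at its control, see Section~\ref{sec:prelim}.
The main theorem of \cite{LN} is the following.

\begin{Teo}\label{thm:group}
Consider a sub-Finsler metric $d$ and a Riemannian metric $\rho$ on a
stratified group $G$. If every geodesic joining $0$ to $p$ is regular, then
$p$ has a neighborhood on which $d_0$ is $\rho$-Lipschitz.
\end{Teo}

We prove it in the full generality of \cite{LN}, that is, on sub-Finsler
manifolds (Theorem~\ref{thm:main}) and with the same Lipschitz constant
(Proposition~\ref{prop:constant}).

The idea is to let a curve miss its target $q$, at a price of $k$ times the
Riemannian distance between its end-point and $q$. If $d_0$ is not
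$k$-Lipschitz near $p$, then there are targets near $p$ that it pays to miss.
At a curve that misses, the price is differentiable. Minimality then gives a
unit covector that annihilates the differential of the End-point map up to an
error $1/k$. As $k\to\infty$, we obtain a singular geodesic from $0$ to $p$.

By homogeneity, Theorem~\ref{thm:group} has a counterpart for spheres.

\begin{Teo}\label{thm:sphere}
Under the hypotheses of Theorem~\ref{thm:group}, suppose that $p\in\Sph_d$.
Then $\Sph_d$ is a Lipschitz graph near $p$ in every smooth chart. If $G$ has
no non-constant singular geodesics, then every metric ball is a Lipschitz
domain.
\end{Teo}

A second criterion in \cite{LN} applies to distances that need not be
geodesic, and we include a brief proof of it as well. Here $L_p$ and $R_p$ are
the left and right translations, $V_1$ is the layer of degree one, and
$\bar\delta(p):=\frac{\mathrm d}{\mathrm dt}\big|_{t=1}\delta_t p$ is the
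generator of the dilations.

\begin{Teo}\label{thm:algebraic}
Let $d$ be a homogeneous distance on a graded group $G$. If $p\in\Sph_d$ and
\begin{equation}\label{eq:span}
\dd L_p(V_1)+\dd R_p(V_1)+\Span\{\bar\delta(p)\}=T_pG,
\end{equation}
then, near $p$, the function $d_0$ is Lipschitz for every Riemannian metric
and $\Sph_d$ is a Lipschitz graph.
\end{Teo}

All three statements are due to Le Donne and Nicolussi Golo, but we use no
result of \cite{LN} in the proofs. Section~\ref{sec:prelim} contains the
definitions. In Section~\ref{sec:distance} we compare our argument with the
earlier ones and prove Theorem~\ref{thm:group} on manifolds.
Theorems~\ref{thm:sphere} and~\ref{thm:algebraic} are proved in
Section~\ref{sec:spheres}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sub-Finsler structures}
Let $M$ be a connected smooth manifold of dimension $n\ge1$, with a base
point $o$. We use the same letter for a Riemannian metric and its distance.

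\begin{Def}[Sub-Finsler structure]
A \emph{sub-Finsler structure} (of constant-type norm) consists of a
finite-dimensional normed space $(\E,\|\cdot\|)$ and a smooth map
$\f:M\times\E\to TM$ such that each $\f(x,\cdot)$ is a linear map into $T_xM$.
\end{Def}

\begin{Def}[End-point map]
A \emph{control} is an element $u$ of $L^\infty([0,1];\E)$, with norm
$\|u\|_\infty$. Its curve $\gamma_u$ is the solution of
$\gamma'=\f(\gamma,u)$ with $\gamma(0)=o$, and $\End(u):=\gamma_u(1)$.
\end{Def}

As in \cite[Remark~2.4]{LN}, it is a standing assumption that every
$\gamma_u$ exists on all of $[0,1]$.

We need one classical fact on ordinary differential equations: $\End$ is of
class $C^1$, and its differential is given by the linearized equation, see
\cite[Chapter~1]{Rif14}. To state this precisely, embed $M$ as a closed
submanifold of some $\R^N$ and extend $\f$ to a smooth map
$\R^N\times\E\to\R^N$ that is linear in the second variable. Then
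$(\End(u),\dd\End(u)[v])=(\gamma(1),w(1))$, where
\begin{equation}\label{eq:system}
\begin{cases}
\gamma'=\f(\gamma,u), & \gamma(0)=o,\\
w'=\partial_x\f(\gamma,u)[w]+\f(\gamma,v), & w(0)=0.
\end{cases}
\end{equation}

\begin{Def}[Sub-Finsler distance]
The distance from $o$ to $q$ is
\begin{equation}\label{eq:distance}
d_o(q):=\inf\{\|u\|_\infty:\End(u)=q\}\in[0,+\infty].
\end{equation}
A control is \emph{optimal} if $\|u\|_\infty=d_o(\End(u))$.
\end{Def}

This is the usual infimum of the lengths $\int_0^1\|u\|$. Indeed,
$\int_0^1\|u\|\le\|u\|_\infty$. Conversely, for $\epsilon>0$, reparametrizing
$\gamma_u$ on $[0,1]$ proportionally to $\int_0^t(\|u\|+\epsilon)$ gives a
control of norm at most $\int_0^1\|u\|+\epsilon$. In particular, the curve of
an optimal control is a geodesic.

\begin{Def}[Regular controls]
A control $u$ is \emph{regular} if $\dd\End(u)$ is onto $T_{\End(u)}M$, and
\emph{singular} otherwise.
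\end{Def}

\subsection{Graded groups}
A \emph{graded group} is a simply connected Lie group $G$ with a decomposition
$\g=\bigoplus_{i>0}V_i$ of its Lie algebra such that
$[V_i,V_j]\subset V_{i+j}$. For $t>0$, the \emph{dilation} $\delta_t$ is the
automorphism of $G$ whose differential acts on $V_i$ as multiplication by
$t^i$. A distance $d$ is \emph{homogeneous} if it is left-invariant and
$d_0\circ\delta_t=t\,d_0$ for all $t>0$. In that case
\begin{equation}\label{eq:norm}
d_0(qq')\le d_0(q)+d_0(q'),\qquad d_0(\exp(tX))=|t|\,d_0(\exp X)
\end{equation}
for all $q,q'\in G$, $X\in V_1$ and $t\in\R$.

The group is \emph{stratified} if $V_1$ generates $\g$. Its
\emph{sub-Finsler metrics} are obtained by taking $\E=V_1$ with any norm and
$\f(q,X)=\dd L_q(X)$. These structures satisfy the standing assumption, and
their distances are finite and homogeneous.

\section{Regularity of sub-Finsler distances}\label{sec:distance}

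In this section we prove Theorem~\ref{thm:main} below, whose case $M=G$,
$o=0$ is Theorem~\ref{thm:group}. We first describe the known arguments and
what we take from them.

The proof in \cite{LN} starts from two observations: the End-point map is
weakly* continuous, and so is its differential, because \eqref{eq:system} is
again linear in the controls. We keep both, and prove them together in
Lemma~\ref{lem:limit}. That proof continues with four further steps: the lower
semicontinuity of the minimal stretching, the construction of a compact family
of regular optimal controls covering a neighborhood of $p$, a quantitative
open mapping theorem, and the passage from a one-sided pointwise estimate to a
Lipschitz estimate. None of these is needed here.

For sub-Riemannian distances, the absence of singular geodesics gives local
semiconcavity away from the diagonal, see \cite{CR,Rif14}. Lin \cite{Lin}
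obtains this for a class of sub-Finsler manifolds. As noted in \cite{LN},
semiconcavity fails for general norms. Another route is to bound the
subdifferentials of the distance by means of Lagrange multipliers, and then to
apply the theorem that a continuous function with bounded subdifferentials is
Lipschitz. See Rifford \cite{Rif23} and Rizzi and Rovelli \cite{RR}. The
latter work, like \cite{AL}, also allows certain singular sub-Riemannian
geodesics, which we do not consider. This route is the closest to ours, and we
share with it the passage to the limit of normalized multipliers. Our
multipliers, however, come from differentiating one explicit function, so we
need neither the nonsmooth Lipschitz criterion nor the continuity of $d_o$.

The penalty we use is the exact penalty of Eremin and Zangwill, see the survey
\cite{Bur}. Obtaining multipliers as limits from penalized problems is the
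method of McShane \cite{McS}; see also \cite{BO} for its relation to
exactness, and \cite{Roc} for the relation between multipliers and the
regularity of finite-dimensional value functions. Dolgopolik \cite{Dol}
penalizes the end-point of a control system in the same way, and proves local
exactness at a solution whose linearization is controllable. Our contribution
is to run the penalty argument globally on the space of controls, with a
target that moves within distance $k^{-2}$ of $p$ when the penalty is $k$.
This gives the two-point estimate directly.

\begin{Teo}\label{thm:main}
Let $M$ carry a sub-Finsler structure and a Riemannian metric $\rho$. Suppose
that $d_o(p)<\infty$ and that every optimal control with end-point $p$ is
regular. Then there exist $L>0$ and a neighborhood $U$ of $p$ with
\begin{equation}\label{eq:lip}
d_o(q)\le d_o(q')+L\rho(q,q')\qquad\text{for all }q,q'\in U.
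\end{equation}
\end{Teo}

Taking $q'=p$ shows that $d_o$ is finite on $U$. The theorem is proved in
Section~\ref{subs:proof}, after one lemma.

\subsection{The End-point map and its differential pass to weak* limits}

\begin{Lem}\label{lem:limit}
Every bounded sequence of controls has a subsequence $u_k$ for which there is
a control $u$ with $\|u\|_\infty\le\liminf_k\|u_k\|_\infty$ and
\[
\End(u_k)\to\End(u),\qquad
\dd\End(u_k)[v]\to\dd\End(u)[v]\quad\text{for every control }v.
\]
\end{Lem}

\begin{proof}
The space of controls is the dual of the separable space $L^1([0,1];\E^*)$.
Hence a subsequence $u_k$ has a weak* limit $u$, and the inequality for the
norms holds.

Fix $v$. With $z=(\gamma,w)$, the system \eqref{eq:system} has the form
$z'=A(z)[u,v]$, where $A(z):\E\times\E\to\R^{2N}$ is linear and depends
smoothly on $z$. Let $z_k$ be the solution for $(u_k,v)$. Then
\[
z_k(t)-z(t)=\int_0^t\big(A(z_k)-A(z)\big)[u_k,v]\dd s
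+\int_0^tA(z)[u_k-u,0]\dd s .
\]
The last integral tends to $0$ for each $t$ by weak* convergence. It is
Lipschitz in $t$, uniformly in $k$, so its supremum norm $\epsilon_k$ tends to
$0$ too. Let $[0,t_k]\subset[0,1]$ be the largest initial interval on which
$|z_k-z|\le1$. There the first integrand has norm at most $C|z_k-z|$, with $C$
independent of $k$. Gronwall's inequality gives $|z_k-z|\le e^C\epsilon_k$ on
$[0,t_k]$. For large $k$ this forces $t_k=1$, and therefore $z_k(1)\to z(1)$.
\end{proof}

\subsection{A failure of the Lipschitz bound produces a singular geodesic}
\label{subs:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conclusion is false, then for each integer $k\ge1$ there are
$q_k,q_k'\in B_\rho(p,k^{-2})$ with
\begin{equation}\label{eq:failure}
d_o(q_k')+k\rho(q_k',q_k)<d_o(q_k).
\end{equation}
Let $u_k$ minimize, among all controls, the functional
\[
J_k(u):=\|u\|_\infty+k\rho(\End(u),q_k),
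\]
and set $x_k:=\End(u_k)$. A minimizer exists by Lemma~\ref{lem:limit}, because
minimizing sequences are bounded. Comparing $u_k$ with the controls that end
at a point $y$, we get from \eqref{eq:distance}
\begin{equation}\label{eq:compare}
\|u_k\|_\infty+k\rho(x_k,q_k)\le d_o(y)+k\rho(y,q_k)
\qquad\text{for all }y\in M.
\end{equation}

First take $y=q_k'$. By \eqref{eq:failure} we have $\|u_k\|_\infty<d_o(q_k)$,
and hence $x_k\ne q_k$.

Next take $y=p$. The right-hand side of \eqref{eq:compare} is then at most
$d_o(p)+1/k$. Thus $x_k\to p$ and $\limsup_k\|u_k\|_\infty\le d_o(p)$. Pass to
a subsequence with a limit $u$ as in Lemma~\ref{lem:limit}. Then $\End(u)=p$
and $\|u\|_\infty\le d_o(p)$, so $u$ is optimal.

The points $x_k$ and $q_k$ are distinct and both tend to $p$. So, for large
$k$, the Riemannian distance $\rho(\cdot,q_k)$ is smooth near $x_k$, and its
differential $\lambda_k$ at $x_k$ is a unit covector. Along a further
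subsequence, $\lambda_k$ tends to a unit covector $\lambda\in T_p^*M$. For a
control $v$ and $s\downarrow0$, minimality and the triangle inequality give
\begin{equation}\label{eq:variation}
0\le J_k(u_k+sv)-J_k(u_k)
\le s\|v\|_\infty+sk\,\lambda_k\big(\dd\End(u_k)[v]\big)+o(s).
\end{equation}
Hence $\lambda_k(\dd\End(u_k)[v])\ge-\|v\|_\infty/k$. Letting $k\to\infty$, we
find that $\lambda(\dd\End(u)[v])\ge0$ for every $v$. Therefore $\dd\End(u)$
is not onto, contrary to the hypothesis.
\end{proof}

\subsection{The minimal stretching bounds the Lipschitz constant}
The same argument gives the quantitative statement of
\cite[Remark~3.2]{LN}. For a control $u$ with end-point $p$, the
\emph{minimal stretching} is
\[
\tau(u):=\inf\big\{|\xi|_\rho:\ \xi\in T_pM,\
\xi\ne\dd\End(u)[v]\text{ whenever }\|v\|_\infty<1\big\}.
\]
Let $\tau_0$ be the infimum of $\tau(u)$ over the optimal controls with
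end-point $p$.

\begin{Prop}\label{prop:constant}
Under the hypotheses of Theorem~\ref{thm:main} we have $\tau_0>0$, and for
each $L>1/\tau_0$ the estimate \eqref{eq:lip} holds on some neighborhood
of~$p$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:limit}, optimal controls with end-point $p$ exist, and we
can choose such controls $u_k$ with $\tau(u_k)\to\tau_0$ and with a limit $u$
as in the lemma. This limit is optimal, so $\dd\End(u)$ maps some
$n$-dimensional space of controls isomorphically onto $T_pM$. The restrictions
of $\dd\End(u_k)$ to this space converge to that isomorphism. For large $k$
they therefore have inverses of norm at most some $C$, and $\tau_0\ge1/C$.

Now fix $\ell$ with $1/\tau_0<\ell<L$, and suppose that \eqref{eq:lip} fails
for a pair $q_k,q_k'\in B_\rho(p,k^{-2})$, for every $k$. We repeat the proof
of Theorem~\ref{thm:main} with
\[
J_k(u):=\|u\|_\infty+\phi_k\big(\rho(\End(u),q_k)\big),
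\qquad \phi_k(r):=\ell r+kr^2 ,
\]
and again call $u_k$ a minimizer and $x_k$ its end-point. For large $k$ we
have $\phi_k(r)\le Lr$ on $[0,2k^{-2}]$. Thus the comparison with $y=q_k'$
gives $x_k\neq q_k$, and the comparison with $y=p$ gives
\[
\|u_k\|_\infty+k\rho(x_k,q_k)^2\le d_o(p)+Lk^{-2}.
\]
As before, we obtain in the limit an optimal control $u$ with end-point $p$
and a unit covector $\lambda$. In \eqref{eq:variation} the factor $k$ is
replaced by $\phi_k'(\rho(x_k,q_k))\ge\ell$, so that
$\lambda(\dd\End(u)[v])\ge-\|v\|_\infty/\ell$ for all $v$. The vector $\xi$
with $|\xi|_\rho=1/\ell$ and $\lambda(\xi)=-1/\ell$ is then not the image of
any $v$ with $\|v\|_\infty<1$. Hence $\tau_0\le\tau(u)\le1/\ell$, a
contradiction.
\end{proof}

\section{Regularity of spheres in graded groups}\label{sec:spheres}

It remains to prove Theorems~\ref{thm:sphere} and~\ref{thm:algebraic}. In this
section $d$ is a homogeneous distance on a graded group $G$ of dimension $n$.

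\subsection{From the distance to the sphere}
As in \cite[Section~4.1]{LN}, we use the fact that $d_0$ grows at a definite
rate along the dilations.

\begin{Lem}\label{lem:graph}
Suppose that $d_0$ is Lipschitz near $p\in\Sph_d$. Then, near $p$ and in any
smooth chart, $\Sph_d$ is a Lipschitz graph in the direction $\bar\delta(p)$,
and $\{d_0<1\}$ is the region below it.
\end{Lem}

\begin{proof}
We work in the chart. Let $L$ be a Lipschitz constant of $d_0$ near $p$, and
set $e:=\bar\delta(p)$. Since $\delta_{1+s}q=q+s\bar\delta(q)+o(s)$, for $q$
near $p$ and $s\downarrow0$ we have
\[
d_0(q+se)-d_0(q)\ge s\big(d_0(q)-L|e-\bar\delta(q)|\big)+o(s).
\]
The coefficient of $s$ is continuous in $q$ and equals $1$ at $p$. So $e\ne0$,
and, by integration, $d_0(q+se)-d_0(q)\ge s/2$ whenever $s\ge0$ and both
points lie in a small Euclidean ball around $p$.

Choose $\epsilon>0$ so that this ball contains all points $p+x+se$ with
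$x\perp e$, $|x|\le\epsilon/(4L)$ and $|s|\le\epsilon$. For such $x$ we have
$|d_0(p+x)-1|\le\epsilon/4$. Hence the increasing function
$s\mapsto d_0(p+x+se)$ takes the value $1$ at exactly one point
$h(x)\in(-\epsilon,\epsilon)$. Finally,
\[
\tfrac12|h(x)-h(x')|\le\big|d_0(p+x+h(x')e)-1\big|\le L|x-x'| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The first assertion follows from Theorem~\ref{thm:group} and
Lemma~\ref{lem:graph}. If there are no non-constant singular geodesics, then
the lemma applies at every point of $\Sph_d$, so the unit ball is a Lipschitz
domain in every chart. Any other ball is its image under a dilation and a left
translation, which are diffeomorphisms.
\end{proof}

\subsection{The algebraic criterion}
We use the same three kinds of motion as \cite[Section~4.2]{LN}, but we
estimate $d_0$ along them instead of fitting cones inside the ball.

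\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Set $\psi:=\log(1+d_0)$, and consider the flows
\[
q\mapsto q\exp(tX),\qquad q\mapsto\exp(tX)\,q,\qquad q\mapsto\delta_{e^t}q,
\]
where $X\in V_1$. For each such flow $\theta^t$ there is a constant $c$ with
$|\psi(\theta^tq)-\psi(q)|\le c|t|$ for all $q$ and $t$. Indeed, by
\eqref{eq:norm} we can take $c=d_0(\exp X)$ for the first two, and by
homogeneity $c=1$ for the third.

By \eqref{eq:span}, there are flows $\theta_1,\dots,\theta_n$ in this list
whose velocities at $p$ form a basis of $T_pG$. The map
\[
G\times\R^n\to G\times G,\qquad
(q,t)\mapsto\big(q,\ \theta_1^{t_1}\circ\dots\circ\theta_n^{t_n}(q)\big),
\]
is therefore a local diffeomorphism at $(p,0)$. Its local inverse has the form
$(q,q')\mapsto(q,t(q,q'))$, with $t$ smooth and $t(q,q)=0$. So, for any
Riemannian metric $\rho$ and all $q,q'$ near $p$,
\[
|\psi(q')-\psi(q)|\le\sum_{i=1}^nc_i\,|t_i(q,q')|\le C\rho(q,q').
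\]
Thus $\psi$, and with it $d_0=e^\psi-1$, is Lipschitz near $p$.
Lemma~\ref{lem:graph} gives the assertion on the sphere.
\end{proof}

\end{document}
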